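\documentclass[onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Distributed Quantum Faithful Simulation Using Linear Hashing:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the problem in which Alice and Bob hold the two parts of a quantum state and help Charlie simulate a measurement whose outcome $Z$ is a noisy function of the sum $W=U+V$ of two local outcomes. Atif and Pradhan stated an achievable rate region for this problem, described by five inequalities. We show that their statement is false in general, so it has no proof at full strength. For every prime $q$ there is an instance in which the five inequalities allow a total rate of $2\log q+6$, while every protocol needs $3\log q$. We then give a short, self-contained proof that the region is achievable once one inequality is added: the total rate of communication and shared randomness must be at least $I(W;RZ)$, where $R$ is the reference system. This inequality is redundant for all separable states, and the corrected region contains every point that the original coding argument reaches by time sharing. The protocol hashes both outcomes with one random matrix. Its analysis consists of a second-moment estimate, a character expansion and a normalization step.
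\end{abstract}

\maketitle

\section{Introduction}

Measurement compression asks how much classical communication is needed to reproduce the outcome of a quantum measurement at a distant location, together with its correlations with a reference system. Winter \cite{winter} determined the trade-off between communication and shared randomness for one sender and one receiver. Wilde et al.\ \cite{wilde} gave the receiver private randomness or quantum side information. Berta, Renes and Wilde \cite{berta} obtained simulation protocols from randomness extractors.

Atif, Heidari and Pradhan \cite{ahp} studied the distributed version, in which Alice and Bob measure the two parts of a bipartite state and Charlie produces the outcome. Suppose that this outcome depends on the local outcomes only through their sum in a finite field. The work of K\"orner and Marton \cite{km} then suggests that Charlie should decode the sum alone. Atif and Pradhan pursued this with unions of cosets of a linear code, and stated a rate region described by five inequalities \cite[Theorem 1]{ap}. Their argument uses pruned POVMs, a point-to-point theorem, covering and packing lemmas, time sharing and Fourier--Motzkin elimination. More recently, Bernard and Padakandla \cite{bp1,bp2} treated coset codes within the likelihood-POVM framework of \cite{pw}, using proxy states and Sen's multipartite covering results \cite{sen}. In \cite{bp2} they report recovering the same region.

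The aim of this work was a simpler proof of \cite[Theorem 1]{ap}. \emph{As stated, that theorem is false.} Entanglement can give Alice and Bob a common random variable $X$ that is independent of the reference. Replacing their outcomes $(U,V)$ by $(U+X,V-X)$ does not change the sum, but it can make the three inequalities that involve shared randomness vacuous. The other two can then allow a total rate below Wyner's common information \cite{wyner,cuff} between the reference and the output, which no protocol can attain. Theorem~\ref{thm:counter} gives an explicit instance, and Remark~\ref{rem:gap} locates the faulty step of \cite{ap}. The counterexample concerns the inequalities themselves, so it applies to any derivation of them. We have not traced the corresponding step in \cite{bp1,bp2}.

In place of the original statement we prove Theorem~\ref{thm:main}, which has the same hypotheses and one more inequality. The proof rests on three ideas.
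\begin{itemize}
\item \textbf{Hashing the true outcomes} -- We apply one random matrix to both outcome sequences. Some coordinates of each hash are frozen, some become shared randomness, and the rest are sent. This is the random-binning method of Yassaee, Aref and Gohari \cite{yag}, combined with the decoder of \cite{km}.
\item \textbf{Hashing lemma for a shared matrix} -- The two hashes are not independent, because they use the same matrix. We expand their joint indicator in characters and sort the characters into $p+2$ classes, where $p$ is the field size. Each class is bounded by the second-moment argument of privacy amplification \cite{rk}, which also underlies the covering lemma of \cite{ap}. Splitting an error into mean-zero parts that are smoothed separately is due to Colomer and Winter \cite{cw} and to Cheng, Gao and Berta \cite{cgb}. We adapt their idea to a shared matrix, and the extra inequality comes from one of the additional classes.
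\item \textbf{Local normalization} -- A nearly uniform part of a measurement outcome can be drawn before the measurement is made. The resulting POVM is of the likelihood type used in \cite{pw,bp1}. We compare it with the original measurement on the whole purifying system, so the two local errors simply add.
\end{itemize}
No coding or covering theorem is quoted, and no time sharing is needed.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the two theorems and the hashing lemma, and Section~\ref{sec:lemmas} states two auxiliary lemmas. Sections~\ref{sec:proof1} and \ref{sec:proof2} prove the theorems, and Section~\ref{sec:conclusion} concludes. The three lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation:} Hilbert spaces are finite dimensional, logarithms are to base 2, and $t^+=\max(t,0)$. The letter $S$ denotes von Neumann entropy, or Shannon entropy for classical variables. For $y\in\FF_p^m$ and $I\subseteq[1,m]=\{1,\dots,m\}$, we write $y_I$ for the coordinates of $y$ in $I$. For a state $\omega^{KE}$ with $K$ classical, let
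\[
\Delta(K|E)=\|\omega^{KE}-\pi^K\otimes\omega^E\|_1,
\]
where $\pi^K$ is the uniform state. A POVM $M=\{\Lambda_x\}$ on $A$ is regarded as a channel:
\[
(\id\otimes M)(\Psi_{EA})=\sum_x\Tr_A[\Lambda_x\Psi_{EA}]\otimes\proj{x}.
\]
If $\Psi_{EA}$ purifies $\rho$, then $\Tr_A[\Lambda\Psi_{EA}]$ equals $\sqrt\rho\,\Lambda\sqrt\rho$ up to a transposition and an isometry that do not depend on $\Lambda$. In particular,
\begin{equation}\label{eq:steer}
\|\Tr_A[\Lambda\Psi_{EA}]\|_1=\|\sqrt\rho\,\Lambda\sqrt\rho\|_1 .
\end{equation}

\begin{definition}[Faithful simulation \cite{wilde}]
A sub-POVM $\{\tilde\Lambda_x\}$ is $\epsilon$-faithful to a POVM $\{\Lambda_x\}$ with respect to $\rho$ if
\[
\sum_x\|\sqrt\rho(\Lambda_x-\tilde\Lambda_x)\sqrt\rho\|_1+\Tr\Big[\Big(I-\sum_x\tilde\Lambda_x\Big)\rho\Big]\le\epsilon .
\]
\end{definition}

When $\{\tilde\Lambda_x\}$ is a POVM, \eqref{eq:steer} shows that the left side is the trace norm of the difference between the two joint states of reference and outcome.

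We use the standard entropy inequalities and the contractivity of the trace norm under channels \cite{book}. We also use H\"older's inequality $\|XY\|_1\le\|X\|_2\|Y\|_2$ and the Powers--St{\o}rmer inequality \cite{ps},
\begin{equation}\label{eq:ps}
\|X-Y\|_2^2\le\|X^2-Y^2\|_1\qquad\text{for }X,Y\ge0 .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Simulation of Distributed POVMs using Linear Hashing}

The problem is that of \cite{ap}.

\begin{definition}
In a protocol with parameters $(n,\Theta_1,\Theta_2,N_1,N_2)$, Charlie shares a uniform $\mu_1\in[1,N_1]$ with Alice and an independent uniform $\mu_2\in[1,N_2]$ with Bob. Alice applies to $A^n$ a sub-POVM that depends on $\mu_1$ and has at most $\Theta_1$ outcomes, and she sends the outcome $l_1$. Bob does likewise on $B^n$, with $\mu_2$, $\Theta_2$ and $l_2$. Charlie draws $z^n$ from a distribution that depends on $(\mu_1,\mu_2,l_1,l_2)$. Averaging over $\mu_1,\mu_2$ gives a sub-POVM on $A^nB^n$ with outcome $z^n$.
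\end{definition}

\begin{definition}
A nonnegative quadruple $(R_1,R_2,C_1,C_2)$ is achievable for $(\rho_{AB},M_{AB})$ if the following holds for every $\epsilon>0$ and all large $n$. Some protocol with $\frac1n\log\Theta_i\le R_i+\epsilon$ and $\frac1n\log N_i\le C_i+\epsilon$ is $\epsilon$-faithful to $M_{AB}^{\otimes n}$ with respect to $\rho_{AB}^{\otimes n}$. The total rate of the quadruple is $T=R_1+R_2+C_1+C_2$.
\end{definition}

We consider POVMs $M_{AB}=\{\Lambda_z^{AB}\}$ of the form
\begin{equation}\label{eq:form}
\Lambda^{AB}_z=\sum_{u,v\in\FF_p}P_{Z|W}(z|u+v)\,\Lambda^A_u\otimes\Lambda^B_v ,
\end{equation}
where $p$ is prime, $M_A=\{\Lambda_u^A\}$ and $M_B=\{\Lambda_v^B\}$ are POVMs, and $P_{Z|W}$ is a stochastic map. In \cite{ap} the local outcomes lie in arbitrary finite sets and are then mapped into $\FF_p$. Merging outcomes with the same image gives \eqref{eq:form} and changes none of the quantities below.

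Let $\Psi_{RAB}$ purify $\rho_{AB}$. Let $\sigma_1^{URB}$ be the state after $M_A$ alone is applied, and $\sigma_2^{VRA}$ the state after $M_B$ alone is applied. Let $\sigma_3^{UVWZR}$ be the state after both are applied, with $W=U+V$ and $Z$ drawn from $P_{Z|W}$. Entropies without a subscript refer to $\sigma_3$.

Since $S(W|V)=S(U|V)$ and $S(W|U)=S(V|U)$, we have $I(W;V)-I(U;V)=S(W)-S(U)$ and $I(W;U)=S(W)-S(V|U)$, and symmetrically in $U$ and $V$. The five inequalities of \cite[Theorem 1]{ap} can therefore be written as
\begin{subequations}\label{eq:five}
\begin{align}
R_1&\ge S(W)-S(U|RB)_{\sigma_1},\label{eq:a}\\
R_2&\ge S(W)-S(V|RA)_{\sigma_2},\label{eq:b}\\
R_1+C_1&\ge S(W)-S(U|RZ),\label{eq:c}\\
R_2+C_2&\ge S(W)-S(V|RZ),\label{eq:d}\\
T&\ge 2S(W)-S(UV|RZ).\label{eq:e}
\end{align}
\end{subequations}
That theorem asserts that \eqref{eq:five} implies achievability. We prove the following two statements.

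\begin{theorem}\label{thm:main}
Let $\rho_{AB}$ be any state and let $M_{AB}$ have the form \eqref{eq:form}. A nonnegative quadruple $(R_1,R_2,C_1,C_2)$ is achievable if it satisfies \eqref{eq:five} and
\begin{equation}\label{eq:f}
T\ge I(W;RZ).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:counter}
For every prime $q$ there are a state $\rho_{AB}$ and a POVM of the form \eqref{eq:form} such that $(\log q+3,\log q+3,0,0)$ satisfies \eqref{eq:five}, while every achievable quadruple has $T\ge3\log q$. Taking $q\ge67$ shows that \eqref{eq:five} alone does not imply achievability.
\end{theorem}

The proofs are in Sections~\ref{sec:proof1} and \ref{sec:proof2}. The original statement survives in several broad cases.

\begin{corollary}\label{cor}
The inequalities \eqref{eq:five} alone imply achievability if $S(U|WRZ)\le S(W)$. This holds whenever $\rho_{AB}$ is separable or $W$ is uniform. They also suffice whenever $\rho_{AB}$ is pure.
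\end{corollary}

\begin{proof}
The right side of \eqref{eq:e} minus that of \eqref{eq:f} equals $S(W)-S(U|WRZ)$, which gives the first claim. If $W$ is uniform, then $S(U|WRZ)\le\log p=S(W)$. If $\rho_{AB}$ is a mixture of product states, a channel on $R$ produces the label $Q$ of the mixture, and $U,V$ are independent given $Q$. Hence
\[
S(U|WRZ)\le S(U|R)\le S(U|Q)=S(W|QV)\le S(W).
\]
If $\rho_{AB}$ is pure, then $R$ is trivial and Charlie can sample $Z^n$ by himself.
\end{proof}

The instance behind Theorem~\ref{thm:counter} is the following.

\begin{example}\label{ex}
Let $q$ and $p>64q^6$ be primes. Let $\mathcal P$ be the set of the $q^3$ planes $\{z\in\FF_q^3:z_3=t_1z_1+t_2z_2+t_3\}$, where $t\in\FF_q^3$, and put
\[
\rho_{AB}=\Big(q^{-3}\sum_{h\in\mathcal P}\proj{h}\otimes\proj{h}\Big)\otimes\proj{\Phi},
\qquad |\Phi\rangle=p^{-1/2}\sum_{x\in\FF_p}|x\rangle|x\rangle .
\]
Each party holds one plane register and one half of $\Phi$. Measuring in the standard basis, both obtain the same pair $(H,X)$. Alice draws $U_0$ uniformly from the plane $H$. Bob independently draws $V_0$ uniformly from the parallel plane through the origin. Their outcomes in $\FF_p$ are
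\[
U=\iota(U_0)+X,\qquad V=\iota(V_0)-X,\qquad\text{where }\ \iota(z)=z_1+2qz_2+4q^2z_3
\]
and each $z_j$ is read as an integer in $\{0,\dots,q-1\}$. The sum $W=\iota(U_0)+\iota(V_0)$ is less than $8q^3$ and involves no carries in base $2q$. Reducing its three digits modulo $q$ gives the output $Z=U_0+V_0\in\FF_q^3$. Thus $Z$ is a function of $W$, and given $H$ it is uniform on $H$.
\end{example}

\begin{remark}\label{rem:gap}
The coding argument of \cite{ap} yields two regions, $\mathcal R_1$ and its mirror image $\mathcal R_2$. After the auxiliary rate is eliminated, the closure of $\mathcal R_1$ consists of the nonnegative quadruples that satisfy \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:d} and
\[
R_1+C_1\ge S(W)-S(U|VRZ).
\]
These conditions imply \eqref{eq:c} and \eqref{eq:e}. They also imply \eqref{eq:f}, because $S(U|VRZ)=S(W|VRZ)\le S(W|RZ)$. The region of Theorem~\ref{thm:main} is closed and convex, so it contains everything obtained by time sharing between $\mathcal R_1$ and $\mathcal R_2$.

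The error is in Lemma~7 of \cite[Section VI\,E]{ap}, which identifies this convex closure with the five-inequality region. Time sharing fills the face \eqref{eq:e} when its two corners are feasible, but the other constraints can cut those corners off. In Example~\ref{ex}, each corner has a negative value of $R_i+C_i$.
\end{remark}

\begin{remark}
In Example~\ref{ex} with $q\ge67$, Theorem~\ref{thm:main} achieves $T=3\log q+3$, with $R_1=R_2$ and $C_1=C_2=0$. This is within three bits of the optimum. Time sharing between $\mathcal R_1$ and $\mathcal R_2$ needs $T\ge4\log q$. Indeed, on $\mathcal R_1$ we have $R_1+C_1\ge I(W;RZ)\ge S(Z)=3\log q$ and $R_2\ge S(W)-2\log q\ge\log q$, and symmetrically on $\mathcal R_2$. The entropies used here are computed in Section~\ref{sec:proof2}.
\end{remark}

\subsection{Hashing Lemma for a Shared Linear Map}

The next lemma says when two hashes computed with the same matrix are jointly uniform and independent of a quantum system.

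\begin{lem}[Hashing Lemma]\label{lem:hash}
Fix $\delta>0$ and a state $\sigma^{UVE}$ in which $U,V\in\FF_p$ are classical. For each $n$, choose an integer $m$ and sets $I_1,I_2\subseteq[1,m]$. Put $a_i=p^{|I_i|}-1$ for $i=1,2$, and $a_0=p^{|I_1\cap I_2|}-1$. Suppose that
\begin{align*}
a_1&\le2^{n(S(U|E)-\delta)},& a_2&\le2^{n(S(V|E)-\delta)},\\
a_1a_2&\le2^{n(S(UV|E)-\delta)},& a_0&\le2^{n(S(U+\theta V|E)-\delta)}\quad\text{for all }\theta\in\FF_p\setminus\{0\},
\end{align*}
with entropies evaluated in $\sigma$. Let $G$ be uniform on $\FF_p^{m\times n}$, and put $K_1=(GU^n)_{I_1}$ and $K_2=(GV^n)_{I_2}$ in the state $\sigma^{\otimes n}$. Then $\EE_G\,\Delta(K_1K_2|E^n)\to0$ as $n\to\infty$.
\end{lem}

The proof is in Appendix~\ref{app:hash}. If $I_2$ is empty, only the first condition remains, and the lemma is ordinary privacy amplification.

\section{Useful Lemmas}\label{sec:lemmas}

The first lemma is the estimate behind Lemma~\ref{lem:hash}. We write $\tau_{x^n}=\tau_{x_1}\otimes\cdots\otimes\tau_{x_n}$.

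\begin{lem}[Second Moment]\label{lem:moment}
Fix $b,\delta>0$ and a state $\sigma^{XE}=\sum_x\proj{x}\otimes\tau_x$. For each $n$, let $g(x^n)$ be complex random variables such that
\[
\EE|g(x^n)|\le b,\qquad
\EE\big[g(x^n)\overline{g(y^n)}\big]=\kappa_n\ind\{x^n=y^n\},\qquad
\kappa_n\le2^{n(S(X|E)_\sigma-\delta)} .
\]
Then $\EE\big\|\sum_{x^n}g(x^n)\tau_{x^n}\big\|_1\to0$.
\end{lem}

The second lemma turns part of a measurement outcome into an input.

\begin{lem}[Normalization]\label{lem:norm}
Let $\Psi_{EA}$ be pure, and let $M=\{\Lambda_{j,l}\}$ be a POVM on $A$ with outcome $(J,L)$, where $J$ takes values in $\mathcal J$. Then there are POVMs $\{\Gamma^{(j)}_l\}_l$, one for each $j\in\mathcal J$, such that the POVM $\tilde M=\{\Gamma_l^{(j)}/|\mathcal J|\}_{j,l}$ satisfies
\[
\|(\id\otimes M)(\Psi)-(\id\otimes\tilde M)(\Psi)\|_1\le2\sqrt{\Delta(J|E)},
\]
where $\Delta(J|E)$ is evaluated in $(\id\otimes M)(\Psi)$.
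\end{lem}

Performing $\tilde M$ amounts to drawing $j$ uniformly and then measuring $\{\Gamma_l^{(j)}\}_l$. The proofs are in Appendices~\ref{app:moment} and \ref{app:norm}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

\subsection{Construction of Structured POVMs}

Fix $\delta>0$ and put
\[
m=\Big\lfloor\frac{n(S(W)+\delta)}{\log p}\Big\rfloor,\qquad
r_i=\Big\lceil\frac{n(R_i+2\delta)}{\log p}\Big\rceil,\qquad
c_i=\Big\lceil\frac{nC_i}{\log p}\Big\rceil .
\]
Let $I_1\subseteq J_1$ consist of the first $(m-r_1-c_1)^+$ and the first $(m-r_1)^+$ elements of $[1,m]$. Let $I_2\subseteq J_2$ consist of the last $(m-r_2-c_2)^+$ and the last $(m-r_2)^+$ elements. Working from opposite ends makes $I_1\cap I_2$ as small as possible.

Fix for now a matrix $G\in\FF_p^{m\times n}$. In the \emph{target experiment}, $M_A^{\otimes n}$ and $M_B^{\otimes n}$ produce $U^n$ and $V^n$, and $Z^n$ is drawn from $P^n_{Z|W}(\cdot|W^n)$. Put $Y_1=GU^n$ and $Y_2=GV^n$, and split each $Y_i$ into three parts:
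\[
K_i=(Y_i)_{I_i},\qquad \mu_i=(Y_i)_{J_i\setminus I_i},\qquad L_i=(Y_i)_{[1,m]\setminus J_i}.
\]
Let $M_1$ on $A^n$ and $M_2$ on $B^n$ be the POVMs that report only $Y_1$ and $Y_2$, respectively.

Apply Lemma~\ref{lem:norm} to $M_i$ with $J=(K_i,\mu_i)$, taking $E=R^nB^n$ for $i=1$ and $E=R^nA^n$ for $i=2$. It gives a POVM $\tilde M_i$ that draws $(K_i,\mu_i)$ uniformly and then obtains $L_i$ from a POVM $\Gamma_i^{(K_i,\mu_i)}$.

Each value $k=(k_1,k_2)$ of $K=(K_1,K_2)$ defines a protocol. The value $k$ is known to everyone, and $\mu_1,\mu_2$ are the shared randomness. Sender $i$ measures $\Gamma_i^{(k_i,\mu_i)}$ and sends the outcome $L_i$.

\subsection{Decoder Mapping}

Let $\mathcal T=\{w^n:P_W^n(w^n)\ge2^{-n(S(W)+\delta/2)}\}$. For $y\in\FF_p^m$, let $D(y)$ be an element of $\mathcal T$ that $G$ maps to $y$, or an arbitrary sequence if there is none. Charlie assembles $Y_i=(k_i,\mu_i,L_i)$ and draws his output from $P^n_{Z|W}(\cdot|D(Y_1+Y_2))$. Let $\xi_k$ be the resulting state of $R^nZ^n$.

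\subsection{Trace Distance}

Define the following quantities from the original measurements:
\begin{align*}
e_1&=\Delta(K_1\mu_1|R^nB^n),& e_2&=\Delta(K_2\mu_2|R^nA^n),\\
e_3&=\Delta(K_1K_2|R^nZ^n),& e_4&=\PP[D(GW^n)\ne W^n].
\end{align*}
Here $e_1$ refers to $\sigma_1^{\otimes n}$, $e_2$ to $\sigma_2^{\otimes n}$, and $e_3,e_4$ to $\sigma_3^{\otimes n}$. Let $\Omega_0$ be the state of $KR^nZ^n$ in the target experiment. By definition, $\|\Omega_0-\pi^K\otimes(\sigma_3^{RZ})^{\otimes n}\|_1=e_3$.

\smallskip
\noindent\textbf{Step 1: Replacing the sum by its estimate.}
Draw $Z^n$ using $D(Y_1+Y_2)=D(GW^n)$ in place of $W^n$, and call the new state $\Omega_1$. The two procedures agree unless decoding fails, so $\|\Omega_0-\Omega_1\|_1\le2e_4$. The state $\Omega_1$ is obtained from $(\id\otimes M_1\otimes M_2)(\Psi^{\otimes n})$ by a classical channel acting on $(Y_1,Y_2)$.

\smallskip
\noindent\textbf{Step 2: Replacing the two measurements.}
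Let $\Omega_2$ be obtained by the same channel from $(\id\otimes\tilde M_1\otimes\tilde M_2)(\Psi^{\otimes n})$. By Lemma~\ref{lem:norm}, replacing $M_1$ by $\tilde M_1$ changes the state of $Y_1R^nB^n$ by at most $2\sqrt{e_1}$, and applying $M_2$ afterwards cannot increase this distance. Likewise, replacing $M_2$ by $\tilde M_2$ changes the state of $Y_2R^nA^n$ by at most $2\sqrt{e_2}$, and applying $\tilde M_1$ afterwards cannot increase it. Hence $\|\Omega_1-\Omega_2\|_1\le2\sqrt{e_1}+2\sqrt{e_2}$.

\smallskip
\noindent\textbf{Step 3: Freezing $K$.}
Under $\tilde M_1\otimes\tilde M_2$, the variables $K,\mu_1,\mu_2$ are uniform and independent, and conditioning on $K=k$ gives the protocol indexed by $k$. Thus $\Omega_2=\EE_k\big[\proj{k}\otimes\xi_k\big]$ with $k$ uniform. The triangle inequality gives
\begin{equation}\label{eq:total}
\EE_k\big\|\xi_k-(\sigma_3^{RZ})^{\otimes n}\big\|_1
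=\big\|\Omega_2-\pi^K\otimes(\sigma_3^{RZ})^{\otimes n}\big\|_1
\le2\sqrt{e_1}+2\sqrt{e_2}+e_3+2e_4 .
\end{equation}

\subsection{Rate Constraints}

Now let $G$ be uniformly random. We show that each $\EE_G\,e_j$ tends to zero. Two distinct sequences have the same image under $G$ with probability $p^{-m}$, and $|\mathcal T|\le2^{n(S(W)+\delta/2)}$. Hence, by the law of large numbers,
\[
\EE_G\,e_4\le\PP[W^n\notin\mathcal T]+p\,2^{-n\delta/2}\to0 .
\]

For the other three terms we check the conditions of Lemma~\ref{lem:hash}. A condition that involves an empty set holds trivially, because its left side is zero. When the sets involved are nonempty, their sizes are
\[
|J_i|=m-r_i,\qquad |I_i|=m-r_i-c_i,\qquad |I_1\cap I_2|=m-r_1-r_2-c_1-c_2,
\]
and therefore
\begin{alignat}{2}
\tfrac{\log p}{n}|J_1|&\le S(W)-R_1-\delta&&\le S(U|RB)_{\sigma_1}-\delta,\label{eq:v1}\\
\tfrac{\log p}{n}|I_1|&\le S(W)-R_1-C_1-\delta&&\le S(U|RZ)-\delta,\label{eq:v2}\\
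\tfrac{\log p}{n}(|I_1|+|I_2|)&\le2S(W)-T-\delta&&\le S(UV|RZ)-\delta,\label{eq:v3}\\
\tfrac{\log p}{n}|I_1\cap I_2|&\le S(W)-T-\delta&&\le S(U+\theta V|RZ)-\delta\qquad(\theta\ne0).\label{eq:v4}
\end{alignat}
The first three lines use \eqref{eq:a}, \eqref{eq:c} and \eqref{eq:e}. The bounds for $J_2$ and $I_2$ follow in the same way from \eqref{eq:b} and \eqref{eq:d}. For $\theta=1$, the last inequality in \eqref{eq:v4} is \eqref{eq:f}. For $\theta\ne1$, the pair $(U+\theta V,W)$ determines $(U,V)$, so \eqref{eq:e} gives
\[
S(U+\theta V|RZ)\ge S(UV|RZ)-S(W)\ge S(W)-T .
\]

Apply Lemma~\ref{lem:hash} with the sets $(J_1,\emptyset)$, $E=RB$ and a constant second variable. By \eqref{eq:v1}, $\EE_G\,e_1\to0$, and by symmetry $\EE_G\,e_2\to0$. Apply it again with the sets $(I_1,I_2)$ and $E=RZ$. By \eqref{eq:v2}--\eqref{eq:v4}, $\EE_G\,e_3\to0$.

We may therefore choose $G$ for each $n$ so that $e_1+e_2+e_3+e_4\to0$. By \eqref{eq:total}, we may then choose $k$ so that the simulation error tends to zero. The protocol has $\Theta_i\le p^{r_i}$ and $N_i\le p^{c_i}$, so its rates are at most $R_i+2\delta+o(1)$ and $C_i+o(1)$. Since $\delta$ was arbitrary, Theorem~\ref{thm:main} follows. \qed

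\section{Proof of Theorem~\ref{thm:counter}}\label{sec:proof2}

We use Example~\ref{ex}, with the purification $q^{-3/2}\sum_h|h\rangle_R|h\rangle|h\rangle\otimes|\Phi\rangle$.

\subsection{Evaluation of the Five Inequalities}

Since $W<8q^3$, we have $S(W)\le3\log q+3$. After Alice's measurement, $RB$ is in a basis state that records exactly $(H,X)$. Hence $S(U|RB)_{\sigma_1}=S(U_0|H)=2\log q$, and likewise $S(V|RA)_{\sigma_2}=2\log q$. So $R_1=R_2=\log q+3$ satisfies \eqref{eq:a} and \eqref{eq:b}.

After both measurements, $R$ records only $H$. The variable $X$ is uniform and independent of $(H,U_0,V_0)$, so
\[
S(UV|RZ)\ge S(U|RZ)=S(V|RZ)=\log p>6\log q+6\ge2S(W).
\]
The right sides of \eqref{eq:c}, \eqref{eq:d} and \eqref{eq:e} are therefore negative. Thus $(\log q+3,\log q+3,0,0)$ satisfies \eqref{eq:five}.

\subsection{Lower Bound on the Total Rate}

We follow Wyner's converse \cite{wyner}, starting from an elementary incidence bound.

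\smallskip
\noindent\textbf{Step 1: Independent planes and points.}
Let $H'\in\mathcal P$ and $Z'\in\FF_q^3$ be independent, with $Z'\in H'$ almost surely. Then every point in the support of $Z'$ lies on every plane in the support of $H'$. Let $d\le2$ be the dimension of the affine span of these points, so that there are at most $q^d$ of them. They lie on a plane of $\mathcal P$, on which the projection to $(z_1,z_2)$ is an affine bijection. Hence they impose $d+1$ independent linear conditions on $(t_1,t_2,t_3)$, and there are at most $q^{2-d}$ planes. It follows that $S(H')+S(Z')\le2\log q$.

Fix $\eta>0$. The product distributions with $S(H')+S(Z')\ge2\log q+\eta$ form a compact set. On this set the continuous function $\PP[Z'\notin H']$ is positive, and so it is bounded away from zero. Since the entropies are bounded, there is a constant $\lambda=\lambda(q,\eta)$ such that all independent pairs satisfy
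\begin{equation}\label{eq:rect}
S(H')+S(Z')\le2\log q+\eta+\lambda\,\PP[Z'\notin H'] .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Counting Charlie's inputs.}
Take an $\epsilon$-faithful protocol with $\epsilon\le1$. Complete each local sub-POVM with a failure outcome, on which Charlie outputs a fixed string. The completed protocol is still $\epsilon$-faithful.

Measure $R^n$ in the standard basis to obtain $H^n$. The law of $(H^n,Z^n)$ is then within $\ell_1$-distance $\epsilon$ of the i.i.d.\ target law. The target law is supported on the event that $Z_i\in H_i$ for all $i$, and it has entropy $5n\log q$. Hence $\PP[Z_i\notin H_i]\le\epsilon$ for each $i$. We also use continuity of entropy \cite{book}: two laws on $N$ points at $\ell_1$-distance at most $\epsilon$ have entropies that differ by at most $\epsilon\log N+1$. This gives
\[
S(H^nZ^n)\ge5n\log q-6n\epsilon\log q-1 .
\]

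Let $L=(\mu_1,\mu_2,l_1,l_2)$ be Charlie's input. It takes at most $4\Theta_1\Theta_2N_1N_2$ values, and $H^n$ and $Z^n$ are independent given $L$. Applying \eqref{eq:rect} conditionally on each value of $L$, we obtain
\begin{align*}
\log(4\Theta_1\Theta_2N_1N_2)&\ge I(H^nZ^n;L)=S(H^nZ^n)-S(H^n|L)-S(Z^n|L)\\
&\ge S(H^nZ^n)-\sum_{i=1}^n\big(S(H_i|L)+S(Z_i|L)\big)\\
&\ge n\big(3\log q-\eta-\lambda\epsilon-6\epsilon\log q\big)-1 .
\end{align*}
Divide by $n$, and let $n\to\infty$, then $\epsilon\to0$, then $\eta\to0$. Every achievable quadruple therefore has $T\ge3\log q$. For $q>64$ this exceeds $2\log q+6$. \qed

\section{Conclusion}\label{sec:conclusion}

The five-inequality region of \cite{ap} is not achievable for all states. It becomes achievable when $T\ge I(W;RZ)$ is added, and linear hashing gives a short proof of this. The added inequality is redundant for separable states and is tight to within three bits in the counterexample. It is not necessary in every instance, as pure states show. We leave open how far it can be relaxed by making better use of Charlie's private randomness.

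\appendix
\section{Proof of Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{app:moment}

Put $\tau=\sum_x\tau_x$. Let $\Pi$ project onto the eigenspaces of $\tau^{\otimes n}$ with eigenvalue at least $2^{-n(S(E)+\delta/3)}$, so that $\Tr\Pi\le2^{n(S(E)+\delta/3)}$. Obtain $\tau'_{x^n}$ from $\tau_{x^n}$ by setting to zero all eigenvalues above $2^{-n(S(XE)-\delta/3)}$. The law of large numbers, applied to the eigenvalues of $\tau$ and of $\sigma^{XE}$, gives
\[
\epsilon_n=\Tr[(I-\Pi)\tau^{\otimes n}]\to0,\qquad
\epsilon_n'=\sum_{x^n}\Tr[\tau_{x^n}-\tau'_{x^n}]\to0 .
\]
By the H\"older and Cauchy--Schwarz inequalities,
\[
\sum_{x^n}\|\tau_{x^n}-\Pi\tau'_{x^n}\|_1
\le\sum_{x^n}\|(I-\Pi)\sqrt{\tau_{x^n}}\|_2\,\|\sqrt{\tau_{x^n}}\|_2+\epsilon_n'
\le\sqrt{\epsilon_n}+\epsilon_n' .
\]
Replacing each $\tau_{x^n}$ by $\Pi\tau'_{x^n}$ thus changes the expectation in the lemma by at most $b(\sqrt{\epsilon_n}+\epsilon'_n)$. Finally,
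\[
\Big(\EE\Big\|\Pi\sum_{x^n}g(x^n)\tau'_{x^n}\Big\|_1\Big)^2
\le\Tr\Pi\cdot\EE\Big\|\sum_{x^n}g(x^n)\tau'_{x^n}\Big\|_2^2
=\Tr\Pi\cdot\kappa_n\sum_{x^n}\Tr\big[(\tau'_{x^n})^2\big]\le2^{-n\delta/3},
\]
because the last sum is at most $2^{-n(S(XE)-\delta/3)}$. \qed

\subsection{Proof of Lemma~\ref{lem:hash}}\label{app:hash}

We write $u,v$ for column vectors in $\FF_p^n$, so that $\sigma^{\otimes n}=\sum_{u,v}\proj{u,v}\otimes\tau_{u,v}$. Let $\mathcal K$ be the space of pairs $(\alpha,\beta)\in\FF_p^m\times\FF_p^m$ with $\alpha$ supported on $I_1$ and $\beta$ supported on $I_2$. Let $k=(k_1,k_2)$ be uniform on $\mathcal K$ and independent of $G$. Let $\chi$ be a nontrivial additive character of $\FF_p$. For $\mathcal C\subseteq\mathcal K$, define
\[
f_{\mathcal C}(u,v)=\sum_{(\alpha,\beta)\in\mathcal C}\chi\big(\alpha\cdot(Gu-k_1)+\beta\cdot(Gv-k_2)\big).
\]
Then $f_{\mathcal K}(u,v)$ equals $|\mathcal K|$ if $(u,v)$ hashes to $k$, and it is zero otherwise. Therefore
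\begin{equation}\label{eq:delta}
\EE_G\,\Delta(K_1K_2|E^n)=\EE_{G,k}\Big\|\sum_{u,v}\big(f_{\mathcal K}(u,v)-1\big)\tau_{u,v}\Big\|_1 .
\end{equation}
Partition $\mathcal K\setminus\{0\}$ into the following $p+2$ classes, and attach a variable $X$ to each:
\[
\begin{array}{l|c|c}
\text{class }\mathcal C&X&|\mathcal C|\\ \hline
\alpha\ne0,\ \beta=0&U&a_1\\
\alpha=0,\ \beta\ne0&V&a_2\\
\alpha\ne0,\ \beta=\theta\alpha\quad(\text{one class for each }\theta\ne0)&U+\theta V&a_0\\
\alpha,\beta\text{ linearly independent}&(U,V)&\le a_1a_2
\end{array}
\]
Then $f_{\mathcal K}-1$ is the sum of $f_{\mathcal C}$ over the classes. Each $f_{\mathcal C}$ depends on $(u,v)$ only through the corresponding value $x$ of $X^n$. So $\sum_{u,v}f_{\mathcal C}(u,v)\tau_{u,v}$ has the form treated in Lemma~\ref{lem:moment}, for the state $\sigma^{XE}$. We check the hypotheses of that lemma.

\emph{Second moments.} Averaging over $k$ removes the cross terms between different pairs $(\alpha,\beta)$. Averaging over the independent entries of $G$ then gives
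\begin{align*}
\EE\big[f_{\mathcal C}(u,v)\overline{f_{\mathcal C}(u',v')}\big]
&=\sum_{(\alpha,\beta)\in\mathcal C}\EE_G\,\chi\big(\alpha\cdot G(u-u')+\beta\cdot G(v-v')\big)\\
&=\sum_{(\alpha,\beta)\in\mathcal C}\ind\big\{\alpha(u-u')^{\mathsf T}+\beta(v-v')^{\mathsf T}=0\big\}
=|\mathcal C|\,\ind\{x=x'\}.
\end{align*}
By assumption, $|\mathcal C|\le2^{n(S(X|E)-\delta)}$ for every class.

\emph{First moments.} If $\mathcal C\cup\{0\}$ is a subspace, then $1+f_{\mathcal C}$ is the sum of a character over a subspace. It is therefore nonnegative, and its mean is 1, so $\EE|f_{\mathcal C}|\le2$. This covers the first $p+1$ classes, and it also gives $\EE|f_{\mathcal K}-1|\le2$. By subtraction, the last class has $\EE|f_{\mathcal C}|\le2p+4$.

Lemma~\ref{lem:moment} now applies to each of the $p+2$ classes, and the triangle inequality shows that \eqref{eq:delta} tends to zero. \qed

\subsection{Proof of Lemma~\ref{lem:norm}}\label{app:norm}

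Let $\rho=\Psi_A$, and put
\[
\tau_{j,l}=\sqrt\rho\,\Lambda_{j,l}\sqrt\rho,\qquad
X_j=\Big(\sum_l\tau_{j,l}\Big)^{1/2},\qquad Y=\big(\rho/|\mathcal J|\big)^{1/2}.
\]
Define $\Gamma_l^{(j)}=X_j^{-1}\tau_{j,l}X_j^{-1}$, with the inverse taken on the support, and add the projector onto $\ker X_j$ to one of these operators. Then $\{\Gamma_l^{(j)}\}_l$ is a POVM and $\tau_{j,l}=X_j\Gamma_l^{(j)}X_j$. By \eqref{eq:steer}, the distance to be bounded is
\[
\sum_{j,l}\big\|X_j\Gamma^{(j)}_lX_j-Y\Gamma^{(j)}_lY\big\|_1
\le\sum_{j,l}\Big\|(X_j-Y)\sqrt{\Gamma^{(j)}_l}\Big\|_2
\Big(\Big\|\sqrt{\Gamma_l^{(j)}}X_j\Big\|_2+\Big\|\sqrt{\Gamma_l^{(j)}}Y\Big\|_2\Big).
\]
Here we used $X\Gamma X-Y\Gamma Y=(X-Y)\Gamma X+Y\Gamma(X-Y)$ and H\"older's inequality. Now apply Cauchy--Schwarz to the sum over $(j,l)$. Since $\sum_l\Gamma_l^{(j)}=I$ and $\sum_j\|X_j\|_2^2=\sum_j\|Y\|_2^2=1$, the right side is at most
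\[
2\Big(\sum_j\|X_j-Y\|_2^2\Big)^{1/2}\le2\Big(\sum_j\|X_j^2-Y^2\|_1\Big)^{1/2}=2\sqrt{\Delta(J|E)},
\]
by \eqref{eq:ps} and \eqref{eq:steer}. \qed

\begin{thebibliography}{99}
\bibitem{winter} A. Winter, ``Extrinsic'' and ``intrinsic'' data in quantum measurements: asymptotic convex decomposition of positive operator valued measures, Commun. Math. Phys. \textbf{244}, 157 (2004).
\bibitem{wilde} M. M. Wilde, P. Hayden, F. Buscemi and M.-H. Hsieh, The information-theoretic costs of simulating quantum measurements, J. Phys. A \textbf{45}, 453001 (2012).
\bibitem{berta} M. Berta, J. M. Renes and M. M. Wilde, Identifying the information gain of a quantum measurement, IEEE Trans. Inf. Theory \textbf{60}, 7987 (2014).
\bibitem{ahp} T. A. Atif, M. Heidari and S. S. Pradhan, Faithful simulation of distributed quantum measurements with applications in distributed rate-distortion theory, arXiv:1901.06788.
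\bibitem{km} J. K\"orner and K. Marton, How to encode the modulo-two sum of binary sources, IEEE Trans. Inf. Theory \textbf{25}, 219 (1979).
\bibitem{ap} T. A. Atif and S. S. Pradhan, Distributed quantum faithful simulation and function computation using algebraic structured measurements, arXiv:2101.02360. All statements and numbering quoted here are those of the arXiv version.
\bibitem{bp1} I. Bernard and A. Padakandla, Distributed instrument simulation with quantum side information in the one-shot regime, arXiv:2109.12586.
\bibitem{bp2} I. Bernard and A. Padakandla, Efficient one-shot simulation of network instruments and multi-party purity distillation, arXiv:2611.09641.
\bibitem{pw} A. Padakandla and N. Warsi, Simulation of separable quantum measurements on bipartite states via likelihood POVMs, in Proc. IEEE Int. Symp. Inf. Theory (2024).
\bibitem{sen} P. Sen, Fully smooth one shot multipartite covering and decoupling of quantum states via telescoping, arXiv:2410.17893; Fully smooth one shot multipartite soft covering of quantum states without pairwise independence, arXiv:2410.17908.
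\bibitem{wyner} A. D. Wyner, The common information of two dependent random variables, IEEE Trans. Inf. Theory \textbf{21}, 163 (1975).
\bibitem{cuff} P. Cuff, Distributed channel synthesis, IEEE Trans. Inf. Theory \textbf{59}, 7071 (2013).
\bibitem{yag} M. H. Yassaee, M. R. Aref and A. Gohari, Achievability proof via output statistics of random binning, IEEE Trans. Inf. Theory \textbf{60}, 6760 (2014).
\bibitem{rk} R. Renner and R. K\"onig, Universally composable privacy amplification against quantum adversaries, arXiv:quant-ph/0403133.
\bibitem{cw} P. Colomer and A. Winter, Decoupling by local random unitaries without simultaneous smoothing, and applications to multi-user quantum information tasks, arXiv:2304.12114.
\bibitem{cgb} H.-C. Cheng, L. Gao and M. Berta, Quantum broadcast channel simulation via multipartite convex splitting, arXiv:2304.12056.
\bibitem{book} M. M. Wilde, \emph{Quantum Information Theory}, 2nd ed. (Cambridge University Press, 2017).
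\bibitem{ps} R. T. Powers and E. St{\o}rmer, Free states of the canonical anticommutation relations, Commun. Math. Phys. \textbf{16}, 1 (1970).
\end{thebibliography}

\end{document}
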